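\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bz}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\Uq}{\mathbf U_q(\mathfrak{sl}_2)}

\begin{document}

\title{A short proof of the tensor product theorem for branched crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Kashiwara's crystal bases \cite{K} turn the decomposition of a tensor
product of integrable modules into a question about graphs. For $\Uq$,
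Chari, Jakeli\'c and Moura \cite{CJM} carried this over to the whole
Bernstein--Gelfand--Gelfand category $\cO$. They introduced branched
crystals, attached such a crystal $B(V)$ to each $V\in\cO$, and gave a
tensor product rule. Their main result says that the product of two
branched crystals is a branched crystal and that
$B(U)\otimes B(V)\cong B(U\otimes V)$, so that the product is commutative
and associative. Their proof, the only one we know, tests the axioms
against the seven clauses of the rule, tabulates sixteen families of
products of crystals, decomposes the products of modules separately, and
compares the two lists.

Here we prove this result, for the same rule and in the same generality,
from two observations. First, a branched crystal consists of finite
\emph{segments} and infinite \emph{rays}, joined by links of two kinds. A
segment of $B\otimes B'$ lacks a link of a given kind exactly when it lies
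in the product of two segments which both lack it. Second, it follows that
four characters of a branched crystal are multiplicative, and these four
determine the crystal. For $B(V)$ they are the characters of $V$, of its
largest finite--dimensional submodule, of its largest finite--dimensional
quotient, and of the image of the one in the other. These are
multiplicative too, so no tensor product of modules has to be decomposed.

The definitions, the rule and the list of indecomposable crystals are those
of \cite{CJM}, where the function $\psi$ is credited in turn to earlier
work. The hooks of \ref{cells} are the familiar picture of Kashiwara's
rule. The use of $f$--torsion in Section \ref{s:O} develops an argument
applied to particular products in \cite[3.5]{CJM}. For $\mathfrak{sl}_2$,
the product of a Verma module with a finite--dimensional module goes back
to Enright \cite{E}, and the product of two Verma modules is studied in
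\cite{M}. We use none of these decompositions. Our only outside input is
the standard description of the indecomposable objects of $\cO$, which is
already needed to define $B(V)$.

Section \ref{s:B} describes branched crystals in terms of segments, rays
and links. In Section \ref{s:T} we read off this description for a tensor
product and introduce the four characters. Section \ref{s:O} identifies
them in $\cO$ and deduces the theorem.

\section{The structure of branched crystals}\label{s:B}

\subl{def}
Let $B$ be a set, possibly empty, with a map $\wt:B\to\bz$ and maps
$\te,\tf:B\sqcup\{0\}\to B\sqcup\{0\}$ fixing $0$. An \emph{arrow} is a
relation $\te b=c$ or $\tf b=c$ with $b,c\in B$. Call $b$ a \emph{branch
point} if $\te b\ne0$ and $\tf\te b\ne b$.

\begin{defn}[\cite{CJM}]
The set $B$ is a branched crystal if the following hold.
\begin{enumerate}
\item[(i)] Arrows of $\te$ raise the weight by $2$, and arrows of $\tf$
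lower it by $2$.
\item[(ii)] $\te\tf b=b$ whenever $\tf b\ne0$.
\item[(iii)] $\te$ is injective on the set of branch points.
\item[(iv)] $\varepsilon(b)=\min\{s\ge0:\tf\te^{s+1}b\ne\te^sb\}$ exists
for every $b\in B$.
\item[(v)] Put $\varphi(b)=\wt(b)+\varepsilon(b)$. If $\tf^{l-1}b\ne0$ and
$\tf^lb=0$, then $l=\varphi(b)+1$. If $b$ is a branch point, then
$\varphi(\te b)=0$.
\end{enumerate}
\end{defn}

Direct sums are disjoint unions, and indecomposable components are the
connected components for the arrows. Our isomorphisms are bijections which
preserve $\wt$ and commute with $\te$ and $\tf$.

\subl{shape}
A \emph{chain} is a finite or infinite sequence $c_0,c_1,\dots$ in which
consecutive terms satisfy $\tf c_j=c_{j+1}$ and $\te c_{j+1}=c_j$. Its
\emph{top} is $c_0$, and its \emph{bottom} is its last term, if there is
one. A \emph{segment} is a chain with weights $r,r-2,\dots,-r$ for some
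$r\ge0$. A \emph{ray} is an infinite chain whose top has negative weight.

Let $z$ be the bottom of a segment and $t$ the top of a ray. If $\te t=z$,
the two are \emph{linked}. There are two kinds of link: the ray is a
\emph{tail} of the segment if also $\tf z=t$, and a \emph{branch}
otherwise. A ray has at most one link, and a segment has at most one tail.

\begin{prop}
Assume that $B$ satisfies {\rm(i)}. Then $B$ is a branched crystal iff it
can be partitioned into segments and rays, called its pieces, so that every
arrow belongs to a piece or to a link between pieces, and no segment has
two branches. In that case the segments make up the set
$\{b:\varphi(b)\ge0\}$, and each indecomposable component is one of the
following, where $r\ge0$ and $s<0$ denote top weights:
\[
\begin{array}{ll}
B(V(r)):&\text{a segment with no link},\\
B(M(r)):&\text{a segment with a tail only},\\
B(M(r)^\sigma):&\text{a segment with a branch only},\\
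B(T(r)):&\text{a segment with a tail and a branch},\\
B(M(s)):&\text{a ray with no link}.
\end{array}
\]
\end{prop}

\begin{proof}
Let $B$ be a branched crystal. By (ii) and (iv), $\varepsilon(b)=0$ iff
$b\notin\tf B$, and $\varepsilon(\tf b)=\varepsilon(b)+1$ if $\tf b\ne0$.
So $B$ is the disjoint union of the maximal chains $h,\tf h,\dots$ with
$\varepsilon(h)=0$, and $\varphi(\tf^jh)=\wt(h)-j$ along them. By (v) such
a chain can end only where $\varphi=0$. Hence its terms with $\varphi\ge0$,
if any, form a segment, and its terms with $\varphi<0$, if any, form a ray.
If both occur, the ray is a tail of the segment. The remaining arrows start
at branch points $h$. By (v), $\te h$ is then the bottom of a segment, so
$\wt(h)\le-2$ and the chain of $h$ is a ray, which is a branch of that
segment. By (iii) no segment has two branches.

Conversely, given such a partition, the components are as listed. In each
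of them $\varepsilon$ is the distance to the top of the maximal chain, so
$\varphi$ takes the values $r,\dots,0$ on a segment and is negative on a
ray. The map $\tf$ kills only bottoms of segments, and the branch points
are the tops of the branches. The axioms follow.
\end{proof}

\subl{psi}
Set $\psi(b)=\max\{\varepsilon(b),\varepsilon(b)-\varphi(b)-1\}$. We record
its values, from the top down.
\begin{enumerate}
\item[(a)] On a segment of top weight $r$, we have $\psi=r-\varphi$, with
values $0,1,\dots,r$.
\item[(b)] On a ray, we have $\psi=-\wt-1$, with values $m,m+2,\dots$ for
some $m\ge0$. If the ray is linked to a segment of top weight $r$, then
$m=r+1$.
\item[(c)] An element $b$ of a ray is its top iff $\varphi(b)=-1$ or
$\varepsilon(b)=0$. It is the top of a tail iff $\varphi(b)=-1$ and
$\varepsilon(b)>0$, and then $\varepsilon(b)=\psi(b)$.
\end{enumerate}

\section{Tensor products of branched crystals}\label{s:T}

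\subl{rule}
Let $B,B'$ be branched crystals. We recall the rule of \cite[2.1]{CJM},
with the same labels.

\begin{defn}
$B\otimes B'$ is the set $B\times B'$, where $b\otimes b'$ has weight
$w=\wt(b)+\wt(b')$, and
\begin{align*}
\tf(b\otimes b')&=\left\{\begin{array}{lll}
\tf b\otimes b'&\text{if }\varphi(b)<0\text{ or }\psi(b')<\varphi(b),&
(\mathbf F1)\\
b\otimes\tf b'&\text{if }0\le\varphi(b)\le\psi(b')\text{ and }\tf b'\ne0,&
(\mathbf F1')\\
\tf^{\varphi(b)+1}b\otimes\te^{\varphi(b)}b'&
\text{if }0\le\varphi(b)\le\psi(b')\text{ and }\tf b'=0,&(\mathbf F2)
\end{array}\right.\\
\te(b\otimes b')&=\left\{\begin{array}{lll}
\te b\otimes b'&\text{if }\wt(b)<\varphi(b)<-1\text{ or }
\psi(b')\le\varphi(b),&(\mathbf E1)\\
b\otimes\te b'&\text{if }0\le\varphi(b)<\psi(b'),&(\mathbf E1')\\
\te^{\varphi(b')+1}b\otimes\tf^{\varphi(b')}b'&
\text{if }\mathbf E2\text{ holds},\\
\tf^{-w-2}b\otimes\te^{-w-1}b'&\text{if }\mathbf E2'\text{ holds},\\
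0&\text{otherwise}.
\end{array}\right.
\end{align*}
A tensor with a factor $0$ is $0$, and the last two conditions are:
\begin{enumerate}
\item[$(\mathbf E2)$] either $\varphi(b)=-1$, $\tf^{\varphi(b')+1}b'=0$ and
$0\le\varphi(b')<\varepsilon(b)$; or $b$ is a branch point, $b'$ is not of
the form $\te^la'$ with $a'$ a branch point, and
$0\le\varphi(b')\le-\wt(b)-2$;
\item[$(\mathbf E2')$]
$-\wt(b)-1\le\varphi(b')\le-\wt(b)-2+\varepsilon(b')$, and either
$\varphi(b)=-1$, $\te b\ne0$, or $\varphi(b)<0$, $\varepsilon(b)=0$.
\end{enumerate}
\end{defn}

Axiom (i) is clear. By \ref{psi}, the first alternative of $\mathbf E1$
says that $b$ lies in a ray and is not its top, and the last two conditions
become:
\begin{enumerate}
\item[$(\mathbf E2)$] $b$ is the top of a linked ray, $b'$ lies in a
segment having no link of the same kind, and $\varphi(b')<\psi(b)$;
\item[$(\mathbf E2')$] $b$ is the top of a ray, $\varphi(b')\ge\psi(b)$,
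and $w\le-2$.
\end{enumerate}
We use them in this form from now on.

\subl{tensor}
Let $B^{(1)}$ be the union of the segments of $B$ with no tail, and
$B^{(2)}$ the union of those with no branch. Put $B^{(0)}=B$ and
$B^{(3)}=B^{(1)}\cap B^{(2)}$.

\begin{thm}
The tensor product of two branched crystals is a branched crystal, and it
distributes over arbitrary direct sums in both factors. Moreover,
\[
(B\otimes B')^{(i)}=B^{(i)}\times B'^{(i)},\qquad 0\le i\le3.
\]
\end{thm}

The proof occupies \ref{cells} and \ref{outer}. A \emph{cell} is a product
$P\times P'$ of a piece of $B$ and a piece of $B'$. An arrow of
$B\otimes B'$ is \emph{inner} if it starts and ends in the same cell, and
\emph{outer} otherwise. When a segment of $B$ is under discussion, $r$ is
its top weight and $b_p$ is its element with $\varphi(b_p)=p$. Thus $b_0$
is the bottom and $\wt(b_p)=2p-r$. For a segment of $B'$ we write $s$ and
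$b'_p$. Tops of rays in $B$ and $B'$ are denoted by $t$ and $t'$.

\subl{cells}
\begin{lem}
Equip the cell $P\times P'$ with its inner arrows only.
\begin{enumerate}
\item[(a)] If $P$ and $P'$ are segments, the cell is a direct sum of
unlinked segments, with bottoms $z_p=b_p\otimes b'_0$ for
$0\le p\le\min\{r,s\}$.
\item[(b)] Otherwise it is a direct sum of crystals $B(T(n))$, $n\ge0$, and
unlinked rays. The elements $t\otimes b'_p$ with $p<\psi(t)$ and
$b_p\otimes t'$ with $p<\psi(t')$ are tops of such rays.
\end{enumerate}
Further, every arrow given by $\mathbf E2'$ is inner.
\end{lem}

\begin{proof}
\textbf{Case 1.} $P$ is a ray, with top $t$ and $\psi(t)=m$. By
$\mathbf F1$ and $\mathbf E1$ the cell is the union of the infinite chains
$P\times\{b'\}$. As $\mathbf E2$ leaves the cell, any other inner arrow
comes from $\mathbf E2'$ and starts at some $t\otimes b'$. If
$\varphi(b')<m$, then $\mathbf E2'$ does not apply, and the chain is a ray
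because $\wt(t\otimes b')\le-m-1+\varphi(b')<0$.

In the remaining chains $P'$ is a segment, $b'=b'_p$ with $m\le p\le s$,
and the top weight is $w=2p-s-m-1$. The involution
$p\mapsto s+m-p=p-w-1$ of this range pairs a chain of top weight $w$ with
one of top weight $-w-2$. If $w\le-2$, then $\mathbf E2'$ sends the top of
the first to the element of weight $w+2$ of the second, so the pair is
$B(T(-w-2))$. A fixed point of the involution has $w=-1$ and gives a ray.

\smallskip
\textbf{Case 2.} $P$ is a segment. Write $(p,u)$ for the element
$b_p\otimes b'$ with $\psi(b')=u$, and $u^+$, $u^-$ for the successor and
predecessor of $u$ in $\psi(P')$. As $\mathbf F2$ gives no inner arrow, the
inner arrows are
\[
\tf(p,u)=\begin{cases}(p-1,u)&u<p,\\(p,u^+)&u\ge p,\end{cases}
\qquad
\te(p,u)=\begin{cases}(p+1,u)&u\le p,\\(p,u^-)&u>p,\end{cases}
\]
whenever the right hand side exists. The cell is therefore partitioned into
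the following chains, the hooks and the columns:
\begin{align*}
H_u&:\ (r,u),(r-1,u),\dots,(u,u),(u,u^+),\dots
&&(u\in\psi(P'),\ u\le r),\\
C_p&:\ \text{all }(p,u)\text{ with }u>p
&&(p\notin\psi(P'),\ 0\le p\le r).
\end{align*}
Any other inner arrow is an arrow of $\te$ from the top of a column.

If $P'$ is a segment, then $\psi(P')=\{0,\dots,s\}$ and the columns are
empty. The hook $H_u$ runs from weight $r+s-2u$ down to $(u,s)=z_u$, of
weight $2u-r-s$. This proves (a).

If $P'$ is a ray, then $\psi(P')=\{m,m+2,\dots\}$, all the chains are
infinite, and $\wt(p,u)=2p-r-u-1$. For $p<m$, the top $(p,m)=b_p\otimes t'$
of $C_p$ has negative weight and no inner arrow of $\te$, so $C_p$ is an
unlinked ray. The other columns are the $C_{u+1}$ with $u\in\psi(P')$ and
$u<r$. Here $H_u$ has top weight $n=r-u-1\ge0$, and $\te$ sends the top
$(u+1,u+2)$ of $C_{u+1}$ to $(u+1,u)$, the element of $H_u$ of weight $-n$.
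So $H_u\cup C_{u+1}$ is $B(T(n))$. If $r\in\psi(P')$ there remains $H_r$,
which is a ray of top weight $-1$.
\end{proof}

\subl{outer}
We turn to the outer arrows. None comes from $\mathbf F1$, where $b$ is not
the bottom of a segment, from $\mathbf E1$, where $b$ is not the top of a
ray, or from $\mathbf E2'$. The clauses $\mathbf F1'$ and $\mathbf F2$ can
give one only when $b'$ is the bottom of a segment, and $\mathbf E1'$ only
when $b'$ is the top of a linked ray. By \ref{psi}(a) and (b), the complete
list of outer arrows is then as follows, where $S\subset B$ and
$S'\subset B'$ run over the segments and $0\le p\le\min\{r,s\}$:
\[
\begin{array}{lll}
(\mathbf E1')&\te(b_p\otimes t')=z_p&
\text{if $t'$ is the top of a ray linked to $S'$},\\
(\mathbf F1')&\tf z_p=b_p\otimes t'&
\text{if moreover that ray is a tail};\\[3pt]
(\mathbf E2)&\te(t\otimes b'_p)=z_p&
\text{if $t$ is the top of a ray linked to $S$, and $S'$ has no link of
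that kind},\\
(\mathbf F2)&\tf z_p=t\otimes b'_p&
\text{if moreover that ray is a tail}.
\end{array}
\]
Here $p<r+1=\psi(t)$ and $p<s+1=\psi(t')$. By Lemma \ref{cells}, these
arrows join bottoms of segments to tops of rays, neither of which is linked
inside its own cell. So they form links, and the list says:
\begin{quote}
\emph{each segment in $S\times S'$ has exactly one link of a given kind if
$S$ or $S'$ has a link of that kind, and has none otherwise.}
\end{quote}
Every other segment lies in a copy of $B(T(n))$ inside a cell, and so has
exactly one link of each kind. Proposition \ref{shape} now shows that
$B\otimes B'$ is a branched crystal, and the formula for
$(B\otimes B')^{(i)}$ is immediate. Finally, the rule at $b\otimes b'$
involves only the components of $b$ and $b'$, which gives distributivity.
This proves Theorem \ref{tensor}.\qed

\subl{char}
Call $B$ \emph{admissible} if its weights are bounded above and each occurs
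finitely often. This property passes to tensor products. For such $B$ and
$0\le i\le3$, define
\[
\ch_iB=\sum_{b\in B^{(i)}}x^{\wt(b)}\in\bz((x^{-1})),\qquad
(1-x^{-2})\ch_iB=\sum_{n\in\bz}a_i(n)x^n.
\]

\begin{prop}
For admissible $B$ and $B'$ we have
$\ch_i(B\otimes B')=\ch_iB\cdot\ch_iB'$. The four series $\ch_iB$ determine
$B$ up to isomorphism. Indeed, the number $n_B(W)$ of components isomorphic
to $B(W)$ is given, for $r\ge0$, by
\begin{align*}
n_B(V(r))&=a_3(r),& n_B(T(r))&=a_0(r)-a_1(r)-a_2(r)+a_3(r),\\
n_B(M(r)^\sigma)&=a_1(r)-a_3(r),& n_B(M(-1))&=a_0(-1),\\
n_B(M(r))&=a_2(r)-a_3(r),& n_B(M(-r-2))&=a_0(-r-2)-a_0(r)+a_1(r)+a_2(r).
\end{align*}
\end{prop}

\begin{proof}
The first statement follows from Theorem \ref{tensor}. For $r\ge0$ and any
$i$, the coefficient $a_i(r)$ counts the segments of top weight $r$ in
$B^{(i)}$. This gives the first four families of Proposition \ref{shape} by
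inclusion and exclusion. In $(1-x^{-2})\ch_0B$, a segment of top weight $r$
contributes $x^r-x^{-r-2}$ and a ray of top weight $s$ contributes $x^s$.
So there are $a_0(-1)$ rays of top weight $-1$, none of them linked, and
$a_0(-r-2)+a_0(r)$ rays of top weight $-r-2$. Of the latter,
$a_0(r)-a_1(r)$ are tails and $a_0(r)-a_2(r)$ are branches.
\end{proof}

\section{Comparison with the category $\cO$}\label{s:O}

\subl{O}
Let $e,f,k^{\pm1}$ be the usual generators of $\Uq$ over $\mathbf C(q)$.
The objects of $\cO$ are the modules $V=\bigoplus_{n\in\bz}V_n$ such that
$k$ acts on $V_n$ by $q^n$, each $V_n$ is finite--dimensional, and $V_n=0$
for $n\gg0$. Put $\ch V=\sum_n(\dim V_n)x^n$. The category is closed under
tensor products. For any of the usual coproducts, weight vectors satisfy
\begin{equation}\label{coprod}
e(u\otimes v)=\alpha\,eu\otimes v+\beta\,u\otimes ev,
\end{equation}
where $\alpha,\beta$ are powers of $q$ depending only on the weights, and a
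formula of the same shape holds for $f$.

Let $M(s)$ be the Verma module of highest weight $s$, let $V(r)$ be the
simple module of dimension $r+1$, and let $V\mapsto V^\sigma$ be the
restricted duality, under which $e$ and $f$ are transposed. We need the
following standard facts. They are the ones quoted from the literature in
\cite[3.3--3.4]{CJM}; see \cite[3.12]{H} for the classical case and
\cite{J} for the structure and self--duality of the quantum modules $T(r)$.
Every $V\in\cO$ is a direct sum, with unique finite multiplicities
$n_V(W)$, of the indecomposable modules
\[
W=V(r),\ M(r),\ M(r)^\sigma,\ T(r)\quad(r\ge0),\qquad W=M(s)\quad(s<0).
\]
The modules $V(r)$, $T(r)$ and $M(s)$, $s<0$, are self--dual, and there are
exact sequences
\begin{gather*}
0\to M(-r-2)\to M(r)\to V(r)\to0,\qquad
0\to V(r)\to M(r)^\sigma\to M(-r-2)\to0,\\
0\to M(r)\to T(r)\to M(-r-2)\to0.
\end{gather*}
Since $f$ is injective on Verma modules, it is injective on $T(r)$. By
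duality, $e$ is surjective on $M(r)^\sigma$, on $T(r)$, and on $M(s)$ for
$s<0$.

The crystal of $V$ is $B(V)=\bigoplus_WB(W)^{\oplus n_V(W)}$. It has the
same character as $V$ and so is admissible.

\subl{four}
For $V\in\cO$ put $K(V)=\bigcup_n\ker f^n$ and $I(V)=\bigcap_ne^nV$. Both
constructions commute with direct sums. Because $e$ and $f$ are nilpotent
on finite--dimensional modules, a submodule $N\subset V$ satisfies:
\begin{enumerate}
\item[(K)] if $\dim N<\infty$ and $f$ is injective on $V/N$, then $N=K(V)$;
\item[(I)] if $\dim V/N<\infty$ and $eN=N$, then $N=I(V)$.
\end{enumerate}
Apply this to the indecomposable modules, using \ref{O}. We find that
$K(W)\cong V(r)$ for $W=V(r),M(r)^\sigma$, that $W/I(W)\cong V(r)$ for
$W=V(r),M(r)$, and that $K(W)$ and $W/I(W)$ vanish in the other cases. Only
finitely many summands of $V$ have a nonnegative weight. Hence, for every
$V$, the spaces $K(V)$ and $I(V)$ are submodules satisfying the hypotheses
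of (K) and (I) respectively. Define
\[
V^{(0)}=V,\qquad V^{(1)}=K(V),\qquad V^{(2)}=V/I(V),\qquad
V^{(3)}=\operatorname{im}\bigl(V^{(1)}\to V^{(2)}\bigr).
\]
Comparing the values just found with the list in Proposition \ref{shape},
we get
\begin{equation}\label{match}
\ch V^{(i)}=\ch_iB(V),\qquad0\le i\le3.
\end{equation}

\subl{mult}
\begin{prop}
For $U,V\in\cO$ and $0\le i\le3$ we have
$(U\otimes V)^{(i)}\cong U^{(i)}\otimes V^{(i)}$.
\end{prop}

\begin{proof}
Let $X,Y\in\cO$. If $f$ is injective on $X$, then it is injective on
$X\otimes Y$. To see this, take a nonzero weight vector of $X\otimes Y$ and
its nonzero component $y\in X\otimes Y_n$ with $n$ maximal. The component
of its image under $f$ in $X\otimes Y_n$ is a nonzero multiple of
$(f\otimes1)y\ne0$. If $e$ is surjective on $X$, then it is surjective on
$X\otimes Y$: by \eqref{coprod} and descending induction on $n$, its image
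contains each $X\otimes Y_n$. Both arguments work equally with the factors
exchanged.

Now $K(U)\otimes K(V)$ is finite--dimensional, and the quotient of
$U\otimes V$ by it embeds in
\[
\bigl((U/K(U))\otimes V\bigr)\oplus\bigl(U\otimes(V/K(V))\bigr),
\]
where $f$ is injective. So (K) gives the case $i=1$. Next, $e$ is
surjective on $I(U)\otimes V+U\otimes I(V)$, and the quotient by this
submodule is the finite--dimensional module $U^{(2)}\otimes V^{(2)}$. So
(I) gives the case $i=2$. Under these identifications, the map
$(U\otimes V)^{(1)}\to(U\otimes V)^{(2)}$ is the tensor product of the
corresponding maps for $U$ and $V$. Taking images gives the case $i=3$.
\end{proof}

\subl{main}
Together with Theorem \ref{tensor}, the following is the main result of
\cite{CJM}.

\begin{thm}
Let $U,V,W\in\cO$. Then
\begin{enumerate}
\item[(i)] $B(U)\otimes B(V)\cong B(U\otimes V)=B(V\otimes U)\cong
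B(V)\otimes B(U)$;
\item[(ii)] $B(U)\otimes(B(V)\otimes B(W))\cong B(U\otimes V\otimes W)\cong
(B(U)\otimes B(V))\otimes B(W)$.
\end{enumerate}
The tensor product of arbitrary branched crystals is commutative and
associative up to isomorphism.
\end{thm}

\begin{proof}
By \eqref{match} and Propositions \ref{mult} and \ref{char}, for
$0\le i\le3$ we have
\[
\ch_iB(U\otimes V)=\ch U^{(i)}\cdot\ch V^{(i)}
=\ch_iB(U)\cdot\ch_iB(V)=\ch_i\bigl(B(U)\otimes B(V)\bigr).
\]
These series are symmetric in $U$ and $V$, and they determine all
multiplicities by Proposition \ref{char}. This proves (i). Part (ii)
follows by applying (i) twice on each side, since the tensor product of
modules is associative. For arbitrary branched crystals, Theorem
\ref{tensor} reduces the last statement to indecomposable factors, and by
Proposition \ref{shape} these are crystals of modules in $\cO$.
\end{proof}

In particular, the formulas of Proposition \ref{char} give the
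multiplicities in every tensor product of admissible crystals and in every
tensor product in $\cO$. The proof of Theorem \ref{tensor} shows where each
component lies in $B\times B'$.

\end{document}
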